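# Fast Convergence of Optimistic Mirror Descent in Network Zero-Sum Extensive Form Games with Arbitrary Equilibrium Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piliouras, Ratliff, Sim and Skoulakis proved that Optimistic Gradient Ascent converges exponentially fast in network zero-sum extensive form games. For its entropic counterparts, which include optimistic multiplicative weights, global exponential rates have required a unique or a fully mixed equilibrium, even with two players. We remove these requirements. In every network zero-sum extensive form game, if each agent runs Optimistic Mirror Descent with her own small constant step size and her own choice of Euclidean, entropy or dilated entropy regularizer, then play converges to a single Nash Equilibrium at rate $O(c^{-t})$ for some $c>1$. We also show that the remaining standard choice, the dilated Euclidean regularizer, has no such guarantee: its distance to equilibrium need not be $o(1/t)$.

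## 1 Introduction

Extensive form games (EFGs) describe sequential interaction under imperfect information. In a *network zero-sum EFG*, agents occupy the vertices of a graph, every edge carries a two-player EFG, and the payoffs of all agents add up to zero. Piliouras, Ratliff, Sim and Skoulakis [1] introduced this class. They showed that when everyone runs Optimistic Gradient Ascent (OGA) with a common step size, day-to-day play approaches the Nash Equilibria (NE) exponentially fast, or, in the usual terminology, at a *linear rate*.

OGA is the Euclidean member of the Optimistic Mirror Descent (OMD) family. In EFGs the dilated entropy member is often preferred, since its updates have a closed form. On a simplex it is Optimistic Multiplicative Weights (OMWU). However, the global linear rates known for entropic regularizers assume that the equilibrium is unique [2, 3, 4] or that a fully mixed equilibrium exists [5, 6]. Both assumptions already fail in Kuhn poker, which has a continuum of equilibria and actions that none of them uses.

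> **Question.** Does linear last-iterate convergence hold in every network zero-sum EFG when some or all agents use entropic regularizers? Which of the standard regularizers have this property?

> **Informal Theorem.** In any network zero-sum EFG, let each agent run OMD with a Euclidean, entropy or dilated entropy regularizer and a small constant step size of her choice. Then play converges linearly to one Nash Equilibrium. For the dilated Euclidean regularizer this fails, already with two players.

**Our Contributions.** Theorem 1 contains the linear convergence theorem of [1] as the case in which all agents are Euclidean. To our knowledge it is new even for OMWU in two-player matrix games. Together with Theorem 3, it addresses three gaps left by Lee, Kroer and Luo [3]: the uniqueness assumption, the sublinear bound for the entropy, and whether the dilated Euclidean regularizer has a linear rate.

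| Regularizers | Earlier last-iterate result in EFGs | This paper |
|---|---|---|
| Euclidean | linear, networks [1] | linear, individual step sizes |
| Dilated entropy | linear, two players, unique NE [3] | linear, networks, any NE set |
| Entropy | $O(1/t)$ squared distance, two players, unique NE [3] | linear, networks, any NE set |
| Any mixture of these | no linear rate known to us | linear, networks, any NE set |
| Dilated Euclidean | convergence without a rate [3] | distance need not be $o(1/t)$ |

The obstacle is the following. An entropic agent abandons an action exponentially fast only if that action is strictly suboptimal at the limit. When there are many equilibria, an action that none of them uses can still be a best response to some of them, and convergence to such a point could not be linear. We prove that the dynamics never select such a point. The main step is to bound the decrease of the standard potential from *above*, in addition to the usual bound from below.

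Our constants come from a compactness argument and are not explicit. In the purely Euclidean case we do not claim better constants than [1].

**Related Work.** The reduction of a network zero-sum game to a symmetric two-player game is due to Cai and Daskalakis [7], and was extended to EFGs in [1]. The potential we use goes back to Popov [8]. Its combination with a polyhedral error bound follows Tseng [9] and Wei, Lee, Zhang and Luo [2].

For OMWU with a unique equilibrium, Daskalakis and Panageas [10] proved convergence and [2] proved a linear rate. That rate was extended to dilated entropy in [3] and refined in [4]. Linear rates without uniqueness are proved in [5] for games with a fully mixed equilibrium, and in [6] for harmonic games, which always have one. Orabona [11] proved that OMWU with a constant step size converges with no assumption on the equilibrium set, but without a rate. Our Lemma 5 is an analogue of his theorem, and like his proof it absorbs errors into a summable off-support mass. The new step is Lemma 6.

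## 2 Preliminaries

### 2.1 Extensive Form Games in Sequence Form

Consider an agent with perfect recall. Each of her information sets $I$ has an action set $\mathcal A(I)$ and a parent sequence $\sigma(I)$. Her strategies in sequence form make up the *treeplex*
$$\Big\{x\ge 0:\ x_\varnothing=1,\ \sum_{a\in\mathcal A(I)}x_{Ia}=x_{\sigma(I)}\ \text{ for all } I\Big\}.$$
Given weights $\alpha_I>0$, the four regularizers studied in [3] are
$$\tfrac12\|x\|^2,\qquad \sum_i x_i\log x_i,\qquad \sum_{I,a}\alpha_I\,x_{Ia}\log\frac{x_{Ia}}{x_{\sigma(I)}},\qquad \sum_{I,a}\alpha_I\frac{x_{Ia}^2}{2x_{\sigma(I)}}.$$
We call them *Euclidean*, *entropy*, *dilated entropy* and *dilated Euclidean*. Each extends continuously to the whole treeplex. Norms are Euclidean, and $\Pi_K$ denotes the Euclidean projection onto $K$.

### 2.2 Optimistic Mirror Descent

The Bregman divergence of $\psi$ is $D_\psi(x,y)=\psi(x)-\psi(y)-\langle\nabla\psi(y),x-y\rangle$. For the scalar function $s\log s$ it equals $\mathrm{kl}(a,b)=a\log(a/b)-a+b$.

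On a convex set $K$, with step size $\eta$, loss vectors $\ell^0,\ell^1,\dots$ and initial point $\hat x^1=x^0$, OMD [12] plays $x^t$, where
$$x^t=\operatorname*{argmin}_{x\in K}\ \eta\langle x,\ell^{t-1}\rangle+D_\psi(x,\hat x^t),\qquad \hat x^{t+1}=\operatorname*{argmin}_{x\in K}\ \eta\langle x,\ell^{t}\rangle+D_\psi(x,\hat x^t).$$

## 3 Our Setting

### 3.1 Network Zero-Sum Extensive Form Games

We use the sequence form of a consistent network EFG on a graph $(V,E)$ [1, Lemma 2]. Agent $u$ picks $x_u$ from a treeplex $\mathcal X_u$ and receives $\sum_{v:(u,v)\in E}x_u^\top A^{uv}x_v$.

Let $\mathcal X=\prod_u\mathcal X_u$. Let $R$ be the block matrix whose $(u,v)$ block is $-A^{uv}$ on edges and zero elsewhere, so that the loss vector of $u$ is $(Rx)_u$. The game is zero-sum when $x^\top Rx=0$ on $\mathcal X$. Applying this to $x$, $y$ and $(x+y)/2$ gives
$$x^\top Ry+y^\top Rx=0\qquad\text{for all }x,y\in\mathcal X. \tag{1}$$
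The set of Nash Equilibria is therefore
$$\mathcal X^*=\{z\in\mathcal X:\ x^\top Rz\ge0\text{ for all }x\in\mathcal X\}.$$
The agents' gains from best responding to $x$ add up to $\mathrm{Gap}(x)=-\min_{y\in\mathcal X}y^\top Rx$. This function is Lipschitz and vanishes on $\mathcal X^*$.

Apart from (1), Theorems 1 and 2 use only that each $\mathcal X_u$ is a polytope $\{x\ge0:B_ux=b_u\}$ containing a strictly positive point. They thus apply equally to the state-indexed encoding of treeplexes in [1].

### 3.2 Agents with Different Regularizers

**Definition 1.** A regularizer $\psi_u(x)=\varphi_u(x)+\sum_i\omega_i\,x_i\log x_i$, with real coefficients $\omega_i$, is *admissible* if it is $1$-strongly convex on $\mathcal X_u$, the function $\varphi_u$ has a Lipschitz gradient on a neighborhood of $\mathcal X_u$, and one of the following holds.

1. *(Smooth agent.)* All $\omega_i$ are zero.
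2. *(Entropic agent.)* For some $\mu>0$, we have $D_{\psi_u}(x,y)\ge\mu\sum_i\mathrm{kl}(x_i,y_i)$ for all $x,y\in\mathcal X_u$ with $y>0$.

A coordinate is *entropic* if it belongs to an entropic agent. For $\delta>0$, let $\mathcal X_\delta$ be the set of profiles whose entropic coordinates are all at least $\delta$.

Agent $u$ runs OMD with an admissible $\psi_u$ and a step size $\eta_u>0$. Put $\Psi_u=\psi_u/\eta_u$ and $\Psi=\sum_u\Psi_u$, and denote their divergences by $D_u$ and $D$. The joint dynamics start from $\hat x^1=x^0$ and read
$$x^t=\operatorname*{argmin}_{x\in\mathcal X}\ \langle x,Rx^{t-1}\rangle+D(x,\hat x^t),\qquad \hat x^{t+1}=\operatorname*{argmin}_{x\in\mathcal X}\ \langle x,Rx^{t}\rangle+D(x,\hat x^t). \tag{2}$$
Throughout the paper we assume
$$\eta\|R\|\le \tfrac38,\qquad\text{where }\eta:=\max_u\eta_u. \tag{3}$$
Strong convexity gives $D(x,y)\ge\|x-y\|^2/(2\eta)$.

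**Lemma 1.** *The Euclidean and entropy regularizers are admissible. So is every dilated entropy, after multiplication by a sufficiently large constant. For admissible regularizers and $x^0\in\mathcal X_\delta$, every iterate has positive entropic coordinates and depends continuously on $x^0$.*

## 4 Our Convergence Results

**Theorem 1.** *Fix a network zero-sum EFG, admissible regularizers, step sizes satisfying (3), and $\delta>0$. There are constants $C,c>0$ such that, for every $x^0\in\mathcal X_\delta$, the iterates (2) converge to a Nash Equilibrium $x^\infty$ and*
$$\|x^t-x^\infty\|^2\le C\cdot\min_{z\in\mathcal X^*}D(z,x^0)\cdot(1+c)^{-t}\qquad\text{for all }t\ge1.$$

If everyone runs OGA with the same step size, then $\mathcal X_\delta=\mathcal X$ and the minimum equals $\mathrm{dist}^2(x^0,\mathcal X^*)/(2\eta)$. This recovers the last-iterate bound of [1] up to the values of the constants. The step sizes $\eta\le\min\{1/(8\|R\|^2),1\}$ allowed there satisfy (3), since $1/\sqrt8<3/8$.

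Summing the square root of the bound shows that the time average is within $O(1/T)$ of $x^\infty$. It also gives $\sum_t\mathrm{Gap}(x^t)<\infty$, so each agent has bounded regret even against her round-by-round best responses.

Some dependence on $\delta$ is unavoidable. An OMWU agent who starts with weight $\delta$ on a dominant action needs order $\log(1/\delta)$ rounds to adopt it, while constants independent of $\delta$ would give order $\log\log(1/\delta)$.

Our second result describes the equilibrium that is selected.

**Theorem 2.** *In the setting of Theorem 1, let $u$ be an entropic agent. The support of $x_u^\infty$ contains the support of every equilibrium strategy of $u$, and the support of every best response of $u$ to $x^\infty$.*

We now state the steps of the argument. All proofs are in Appendix B. Define
$$\Theta^t(z)=D(z,\hat x^t)+\tfrac38D(\hat x^t,x^{t-1}),\qquad \xi^t=D(\hat x^{t+1},x^t)+D(x^t,\hat x^t).$$
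The starting point is a version of the standard one-step inequality [8, 2].

**Lemma 2.** *For all $z\in\mathcal X$ and $t\ge1$,*
$$\Theta^{t+1}(z)\le\Theta^t(z)-(x^t)^\top Rz-\tfrac1{16}\xi^t.$$
*In particular, $\Theta^t(z)$ is nonincreasing when $z\in\mathcal X^*$.*

Next we isolate the entropic coordinates that have to vanish.

**Lemma 3.** *There are $z^\circ\in\mathcal X^*$ and $\gamma_0>0$ with the following property. Let $N$ be the set of entropic coordinates at which $z^\circ$ vanishes, and let $m(x)=\sum_{i\in N}x_i$. Then $x^\top Rz^\circ\ge\gamma_0m(x)$ for all $x\in\mathcal X$, and $m=0$ on $\mathcal X^*$.*

Let $S$ be the set of the other entropic coordinates. Forbidding the coordinates in $N$ gives a *restricted game*, whose strategy space and equilibrium set are
$$\mathcal Y=\{x\in\mathcal X:m(x)=0\},\qquad \mathcal Y^*=\{w\in\mathcal Y:\ y^\top Rw\ge0\text{ for all }y\in\mathcal Y\}.$$
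We have $\mathcal X^*\subseteq\mathcal Y^*$, and the inclusion can be strict. The movement of the iterates controls their distance to the larger set.

**Lemma 4.** *There is a constant $C$ such that, for all $x^0\in\mathcal X_\delta$ and $t\ge1$,*
$$\mathrm{dist}(\hat x^{t+1},\mathcal Y^*)\le C\big(\|\hat x^{t+1}-x^t\|+\|x^t-\hat x^t\|+m(\hat x^{t+1})\big).$$

**Lemma 5.** *We have $\sum_t\big(m(x^t)+m(\hat x^t)\big)<\infty$. Both $x^t$ and $\hat x^t$ converge to a point $x^\infty\in\mathcal X^*$, and $\Theta^t(x^\infty)\to0$.*

Call $\bar x\in\mathcal X^*$ *separated* if $\pi^\top R\bar x>0$ for every vertex $\pi$ of $\mathcal X$ with $m(\pi)>0$. The next lemma is the core of the paper.

**Lemma 6.** *The limit $x^\infty$ is separated.*

The idea is as follows. Since $\Theta^t(x^\infty)$ tends to zero, it equals the sum of its future decrements. We view the dynamics as a perturbation of OMD in the restricted game, where convergence is linear. Apart from exponentially small terms, the coordinates in $N$ contribute to these decrements only their mass times the potential. That mass is summable, so its total contribution is $o(\Theta^t(x^\infty))$. The potential must therefore decay exponentially, which is impossible if a vanishing coordinate belongs to a best response at the limit.

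Near a separated equilibrium, $\mathcal Y^*$ and $\mathcal X^*$ coincide and the dynamics contract. Write $W_t=\min_{z\in\mathcal X^*}\Theta^t(z)$.

**Lemma 7.** *For every separated $\bar x$ there are $r,c>0$ with the following property. If $x^0\in\mathcal X_\delta$ and $\Theta^T(\bar x)<r$, then $W_{t+1}\le W_t/(1+c)$ for all $t\ge T$.*

Theorem 1 follows from Lemmas 5–7 and the compactness of $\mathcal X_\delta$.

**Remark.** Condition (3) enters only through Lemma 8 in the appendix. That lemma holds for any norm in which $\Psi$ is $1/\eta$-strongly convex, with $\|R\|$ read as the operator norm into the dual norm. A change of norm alters the other estimates only by constants. For OMWU in a matrix game with entries in $[-1,1]$, the norm $(\|x_1\|_1^2+\|x_2\|_1^2)^{1/2}$ shows that all step sizes up to $3/8$ are allowed.

## 5 Slow Convergence with the Dilated Euclidean Regularizer

Consider Matching Pennies with an outside option. Agent 1 first chooses Out, which gives both agents zero, or In. After In, each agent picks a side of a coin without seeing the other's choice. Agent 1 pays one unit if the sides match and receives one unit otherwise.

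Let $p$ be the probability of In. Let $(1+a)/2$ and $(1+b)/2$ be the two agents' probabilities of Heads after In. The expected loss of agent 1 is $pab$. Hence the equilibria are given by $pa=b=0$, and $\mathrm{Gap}=p|a|+|b|$.

**Theorem 3.** *In this game, let both agents use dilated Euclidean regularizers, with any weights that make them $1$-strongly convex and any step sizes satisfying (3). There are a fully mixed initial profile and a constant $c>0$ such that*
$$\mathrm{Gap}(x^t)\ge c\,t^{-3/2}\ \text{ for all }t\ge1,\qquad\text{and}\qquad\limsup_{t\to\infty}\ t\cdot\mathrm{Gap}(x^t)>0.$$
*The same statements hold for $\mathrm{dist}(x^t,\mathcal X^*)$.*

The dynamics preserve a surface $p=\kappa a^2$. On this surface the gradient of agent 2 is cubic in $a$, so the damping provided by optimism fades as play approaches equilibrium.

## 6 Conclusion

Linear last-iterate convergence in network zero-sum EFGs requires no assumption on the equilibrium set, and the agents need not share a regularizer or a step size. It holds for any mixture of three of the four standard regularizers, and fails for the fourth. It remains open to bound the constants of Theorem 1 explicitly, and to determine the worst-case rate for the dilated Euclidean regularizer.

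# Appendix

## A Additional Related Work

**Other Regularizers.** For agents with different regularizers, [13] proves asymptotic convergence with adaptive step sizes, and [14] proves $O(1/\sqrt T)$ bounds for the best iterate. The work [15] relates the local rates of Bregman methods to the geometry of the regularizer at the boundary. It shows that strictly suboptimal actions vanish in finite time under Euclidean updates and exponentially fast under entropic ones. Claim 1 below is a version of these two facts.

**Rates without Condition Numbers.** The gap of the last iterate is $O(1/\sqrt T)$ for OGA [16], and modified dynamics achieve $O(1/T)$ in zero-sum polymatrix games [17]. OMWU has no last-iterate rate that is uniform over games [18], so a game-dependent bound such as Theorem 1 is the only kind available for it.

## B Omitted Proofs

We write $f\lesssim g$ for $f\le Cg$. Unless stated otherwise, constants depend only on the game, the regularizers, the step sizes and $\delta$. They may change from line to line.

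The inequality $\log s\le s-1$, applied at $s=\sqrt{b/a}$ and at $s=a/b$, gives
$$(\sqrt a-\sqrt b)^2\le\mathrm{kl}(a,b)\le(a-b)^2/b\qquad(a\ge0,\ b>0). \tag{4}$$
We also use the three-point identity
$$\langle\nabla h(y)-\nabla h(x),z-y\rangle=D_h(z,x)-D_h(z,y)-D_h(y,x). \tag{5}$$

### B.1 Proof of Lemma 1

The Euclidean case is immediate. For the entropy, take $\mu=1$ and note that $\mathrm{kl}(a,b)\ge(a-b)^2/2$ on $[0,1]$.

On the treeplex, the dilated entropy equals
$$\sum_I\alpha_I\Big(\sum_ax_{Ia}\log x_{Ia}-x_{\sigma(I)}\log x_{\sigma(I)}\Big),$$
which has the required form. Its divergence is $\sum_I\alpha_Id_I$, where
$$d_I=\sum_a\mathrm{kl}(x_{Ia},y_{Ia})-\mathrm{kl}(x_{\sigma(I)},y_{\sigma(I)}).$$
The log-sum inequality gives $d_I\ge0$. Moreover $\mathrm{kl}(x_{Ia},y_{Ia})\le d_I+\mathrm{kl}(x_{\sigma(I)},y_{\sigma(I)})$, so induction from the root yields $\mathrm{kl}(x_i,y_i)\le\sum_Id_I$ for every $i$. The entropic condition therefore holds with $\mu$ equal to $\min_I\alpha_I$ divided by the number of coordinates. It implies $\mu$-strong convexity, so it suffices to multiply by $1/\mu$.

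Now let $u$ be any entropic agent and let $h(x)=\sum_ix_i\log x_i$. The function $\psi_u-\mu h$ has nonnegative divergence on the positive part of $\mathcal X_u$. It is thus convex there, and by continuity on all of $\mathcal X_u$. Consequently, each update minimizes a continuous convex function plus a positive multiple of $h$. At a point with a zero coordinate, this objective has derivative $-\infty$ in the direction of any positive point of $\mathcal X_u$. Hence the minimizer is positive.

Finally, each update is the unique minimizer of a jointly continuous function over a fixed compact set. It therefore depends continuously on the preceding iterates. ∎

We record the optimality conditions of (2). For all $x\in\mathcal X$,
$$\langle\nabla\Psi(x^t)-\nabla\Psi(\hat x^t)+Rx^{t-1},\ x-x^t\rangle\ge0, \tag{6}$$
$$\langle\nabla\Psi(\hat x^{t+1})-\nabla\Psi(\hat x^t)+Rx^{t},\ x-\hat x^{t+1}\rangle\ge0. \tag{7}$$
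These hold for each agent separately. The iterates of an entropic agent $u$ are positive, so the $u$-block of the first factor in (6) and in (7) is orthogonal to $L_u:=\ker B_u$.

### B.2 Proof of Lemma 2

We prove a version that tolerates errors.

**Lemma 8.** *Let $h$ be $1/\eta$-strongly convex on a convex set $K\subseteq\mathcal X$ and differentiable at $a,a^+,b,b^-\in K$. Let $z\in K$ and $\varepsilon\ge0$ satisfy*
$$\langle\nabla h(a^+)-\nabla h(a)+Rb,\ z-a^+\rangle\ge-\varepsilon\|z-a^+\|,$$
$$\langle\nabla h(b)-\nabla h(a)+Rb^-,\ a^+-b\rangle\ge-\varepsilon\|a^+-b\|.$$
*Then, with $e=\varepsilon(\|z-a^+\|+\|a^+-b\|)$,*
$$D_h(z,a^+)+\tfrac38D_h(a^+,b)\le D_h(z,a)+\tfrac38D_h(a,b^-)-b^\top Rz-\tfrac1{16}\big(D_h(a^+,b)+D_h(b,a)\big)+e.$$

*Proof.* By (1), $\langle Rb,z-b\rangle=-b^\top Rz$. Adding the two hypotheses and applying (5) twice gives
$$D_h(z,a^+)\le D_h(z,a)-D_h(a^+,b)-D_h(b,a)-b^\top Rz+\langle R(b^--b),a^+-b\rangle+e.$$
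By Young's inequality and strong convexity,
$$\|b^--a\|\,\|a^+-b\|\le\eta\big(D_h(a,b^-)+D_h(a^+,b)\big),$$
$$\|a-b\|\,\|a^+-b\|\le\eta\big(2D_h(b,a)+\tfrac12D_h(a^+,b)\big).$$
By (3), the remaining inner product is thus at most $\frac38D_h(a,b^-)+\frac34D_h(b,a)+\frac9{16}D_h(a^+,b)$. Substituting this bound proves the lemma. ∎

Lemma 2 is the case $h=\Psi$, $\varepsilon=0$ and $(a,a^+,b,b^-)=(\hat x^t,\hat x^{t+1},x^t,x^{t-1})$. The hypotheses are (7) and (6).

### B.3 Proof of Lemma 3

Tucker's theorem [19] states that for every real skew-symmetric matrix $M$ there is a vector $\lambda\ge0$ with $M\lambda\ge0$ and $\lambda+M\lambda>0$ in every coordinate.

Let $\pi_1,\dots,\pi_k$ be the vertices of $\mathcal X$. The matrix $M_{jl}=\pi_j^\top R\pi_l$ is skew-symmetric by (1). Normalize the resulting $\lambda$ to sum to one and put $z^\circ=\sum_j\lambda_j\pi_j$. Then $\pi_j^\top Rz^\circ=(M\lambda)_j\ge0$ for all $j$, so $z^\circ\in\mathcal X^*$.

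If $m(\pi_j)>0$, then $\lambda_j=0$ because $m(z^\circ)=0$, and hence $\pi_j^\top Rz^\circ>0$. Thus, for some $\gamma_0>0$, the inequality $x^\top Rz^\circ\ge\gamma_0m(x)$ holds at every vertex. By linearity it holds on $\mathcal X$. For $z\in\mathcal X^*$ it gives $\gamma_0m(z)\le z^\top Rz^\circ=-(z^\circ)^\top Rz\le0$. ∎

### B.4 Proof of Lemma 4

We first collect estimates that are also used later.

*Mass on $N$.* For all $x\in\mathcal X$ and $w\in\mathcal Y^*$,
$$\|x-\Pi_{\mathcal Y}x\|\lesssim m(x),\qquad -x^\top Rw\lesssim m(x). \tag{8}$$
Both left sides are convex in $x$ and $m$ is linear, so it suffices to check vertices. At vertices in $\mathcal Y$ the left sides are at most zero. At the other vertices they are bounded, while $m$ is bounded away from zero.

The lower bound in (4) gives $a\le2b+2\,\mathrm{kl}(a,b)$, $\ b\le2a+2\,\mathrm{kl}(a,b)$ and $(a-b)^2\le2(a+b)\,\mathrm{kl}(a,b)$. Hence
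$$m(x)\lesssim m(y)+D(x,y),\qquad m(y)\lesssim m(x)+D(x,y), \tag{9}$$
and, for an entropic agent $u$,
$$\|(x_u-y_u)_N\|^2\lesssim\big(m(x)+m(y)\big)D_u(x_u,y_u). \tag{10}$$
The subscript $N$ denotes restriction to the coordinates in $N$.

*Coordinates in $S$.* By Lemma 2, $D(z^\circ,\hat x^t)\le D(z^\circ,x^0)$, which is bounded on $\mathcal X_\delta$. For $i\in S$ we have $\mathrm{kl}(z_i^\circ,b)\to\infty$ as $b\to0$. So there is $\beta>0$ with
$$\hat x_i^t\ge\beta\qquad\text{for all }i\in S,\ t\ge1,\ x^0\in\mathcal X_\delta. \tag{11}$$
Together with the upper bound in (4) and $\mathrm{kl}(0,b)=b$, this yields
$$D(w,\hat x^t)\lesssim\|w-\hat x^t\|^2+m(\hat x^t)\qquad\text{for }w\in\mathcal Y. \tag{12}$$

*Optimality in the restricted game.* Let $\Psi_0$ be $\Psi$ with the terms $x_i\log x_i$, $i\in N$, deleted. It agrees with $\Psi$ on $\mathcal Y$, and the two gradients agree outside $N$. Moreover, $\nabla\Psi_0$ is Lipschitz on
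$$\mathcal X'=\{x\in\mathcal X:x_i\ge\beta/2\text{ for all }i\in S\}.$$
Put $y^t=\Pi_{\mathcal Y}x^t$ and $\hat y^t=\Pi_{\mathcal Y}\hat x^t$. Then, for all $w\in\mathcal Y$,
$$\langle\nabla\Psi_0(x^t)-\nabla\Psi_0(\hat x^t)+Rx^{t-1},\ w-y^t\rangle\ge0, \tag{13}$$
$$\langle\nabla\Psi_0(\hat x^{t+1})-\nabla\Psi_0(\hat x^t)+Rx^{t},\ w-\hat y^{t+1}\rangle\ge0. \tag{14}$$
To see this, note that the second factors vanish on $N$, so $\Psi_0$ may be replaced by $\Psi$. Since $\mathcal Y$ is a product set, the projection leaves the blocks of smooth agents unchanged. Their contributions are nonnegative by (6) and (7). An entropic agent contributes zero, because her block of the second factor lies in $L_u$.

*The error bound.* Hoffman's theorem [20] states that for every feasible system $Gx\le q$ there is a constant $H$ such that each point $x$ lies within distance $H\|(Gx-q)_+\|_\infty$ of the solution set. The nonempty set $\mathcal Y^*$ is cut out of $\mathcal X$ by $m(x)\le0$ and by $-\pi^\top Rx\le0$ for the vertices $\pi$ of $\mathcal Y$. Therefore
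$$\mathrm{dist}(x,\mathcal Y^*)\lesssim m(x)+\max_{w\in\mathcal Y}\,(-w^\top Rx)_+\qquad\text{for }x\in\mathcal X.$$
Take $x=\hat x^{t+1}$ and $y=\hat y^{t+1}$. For $w\in\mathcal Y$,
$$-w^\top Rx=\langle Rx,x-y\rangle+\langle R(x-x^t),y-w\rangle+\langle Rx^t,y-w\rangle.$$
The first term is $\lesssim m(x)$ by (8), and the second is $\lesssim\|x-x^t\|$. By (14) and (11), the third is at most
$$\langle\nabla\Psi_0(x)-\nabla\Psi_0(\hat x^t),w-y\rangle\lesssim\|x-\hat x^t\|.$$
The triangle inequality completes the proof. ∎

### B.5 Proof of Lemma 5

Sum Lemma 2 with $z=z^\circ$ and apply Lemma 3. This gives $\sum_t(m(x^t)+\xi^t)<\infty$. By (9), also $\sum_tm(\hat x^t)<\infty$. Lemma 4 then shows that every limit point of $(\hat x^t)$ lies in $\mathcal Y^*$.

Fix a limit point $x^\infty$. By (12) and $\xi^t\to0$, we have $\Theta^t(x^\infty)\to0$ along a subsequence. By Lemma 2 and (8),
$$\Theta^{t+1}(x^\infty)\le\Theta^t(x^\infty)+Cm(x^t).$$
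The errors are summable, so the whole sequence $\Theta^t(x^\infty)$ tends to zero. In particular $\hat x^t\to x^\infty$ and $x^t\to x^\infty$.

For any $z\in\mathcal X$, Lemma 2 gives $\sum_{t\le T}(x^t)^\top Rz\le D(z,x^0)$. Dividing by $T$ and passing to the limit yields $(x^\infty)^\top Rz\le0$. By (1), $x^\infty\in\mathcal X^*$. ∎

### B.6 Proof of Lemma 6

In this subsection constants may depend on the trajectory, and all statements concern sufficiently large $t$. The points $x^t,\hat x^t,y^t,\hat y^t$ converge to $x^\infty$, so by (11) we may assume that they lie in $\mathcal X'$. Define
$$\Phi_t=\Theta^t(x^\infty),\qquad \varepsilon_t=m(x^{t-1})+m(\hat x^t)+m(x^t)+m(\hat x^{t+1}),$$
$$\Delta_t=\|\hat x^t-x^{t-1}\|^2+\|x^t-\hat x^t\|^2+\|\hat x^{t+1}-x^t\|^2.$$
The sequence $\Phi_t$ is nonincreasing. Since $m(x^\infty)=0$, (9) gives $m(\hat x^t)+m(x^{t-1})\lesssim\Phi_t$. Using also strong convexity and Lemma 5, we obtain
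$$\varepsilon_t\lesssim\Phi_t,\qquad\|x^{t-1}-x^\infty\|^2\lesssim\Phi_t,\qquad\tau_t:=\sum_{s\ge t}\varepsilon_s\to0. \tag{15}$$
Finally, write
$$g(x):=x^\top Rx^\infty=\sum_ug_u(x_u),\qquad g_u(x_u):=\langle(Rx^\infty)_u,\ x_u-x_u^\infty\rangle.$$
Each $g_u$ is nonnegative on $\mathcal X_u$, because $x^\infty$ is an equilibrium.

**Claim 1.** *There is $\rho\in(0,1)$ with $g(x^t)+g(\hat x^t)\lesssim\rho^t$.*

*Proof.* Fix an agent $u$ and let $q^t$ stand for either $x_u^t$ or $\hat x_u^t$. Write $q^t$ as a convex combination of the vertices of $\mathcal X_u$. Let $\pi$ be a vertex with $g_u(\pi)>0$, and let $\lambda_t$ be its weight. It suffices to show that $\lambda_t$ decays exponentially.

Suppose $u$ is smooth. By (6) and (7), $q^t$ minimizes over $\mathcal X_u$ a linear function whose coefficient vector tends to $(Rx^\infty)_u$. For large $t$ this function is strictly larger at $\pi$ than at $x_u^\infty$. Hence $\lambda_t=0$.

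Suppose $u$ is entropic, and let $d=\pi-x_u^\infty\in L_u$. Telescoping the orthogonality relations that follow (7) gives
$$\langle\nabla\Psi_u(q^t),d\rangle=-\sum_{s=1}^{t-1}\langle(Rx^s)_u,d\rangle+O(1)=-t\big(g_u(\pi)+o(1)\big).$$
Assume $\lambda_t>0$. If $d_i\ne0$, then either $\pi_i>0$ and $q_i^t\ge\lambda_t\pi_i$, or $i\in S$ and $q_i^t\ge\beta/2$. By the form of $\psi_u$, the left side above has absolute value $\lesssim1+\log(1/\lambda_t)$. Thus $\log(1/\lambda_t)\gtrsim t$. ∎

The next claim is the upper bound on the decrease of the potential.

**Claim 2.** $\displaystyle\Phi_{t+1}\lesssim\Delta_t+\sum_{s>t}\big(D(x^s,\hat x^s)+g(x^s)\big).$

*Proof.* Suppose that (7), at time $s$, holds with equality for $x=z$. By (5), and then by the minimality of $\hat x^{s+1}$ in (2),
$$\begin{aligned}D(z,\hat x^s)-D(z,\hat x^{s+1})&=D(\hat x^{s+1},\hat x^s)+\langle Rx^s,\hat x^{s+1}-z\rangle\\&\le D(x^s,\hat x^s)+\langle Rx^s,x^s-z\rangle\\&=D(x^s,\hat x^s)+(x^s)^\top Rz.\end{aligned} \tag{16}$$
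For large $s$, the vector $2\hat x^{s+1}-x^\infty$ is nonnegative and satisfies the equations defining $\mathcal X$. Testing (7) at this point and at $x^\infty$ shows that equality holds for $z=x^\infty$. Summing (16) over $s>t$ and using $D(x^\infty,\hat x^s)\to0$ gives
$$D(x^\infty,\hat x^{t+1})\le\sum_{s>t}\big(D(x^s,\hat x^s)+g(x^s)\big).$$

For the other term of $\Phi_{t+1}$, add (6) at $x=\hat x^{t+1}$ to (7) at $x=x^t$. This gives
$$D(\hat x^{t+1},x^t)\le\langle\nabla\Psi(\hat x^{t+1})-\nabla\Psi(x^t),\hat x^{t+1}-x^t\rangle\le\langle R(x^{t-1}-x^t),\hat x^{t+1}-x^t\rangle\lesssim\Delta_t.\qquad∎$$

**Claim 3.** $D(x^t,\hat x^t)\lesssim\Delta_t+g(\hat x^t)+\varepsilon_t\Phi_t.$

*Proof.* Smooth agents contribute $\lesssim\Delta_t$. Let $u$ be entropic, and put
$$d=\hat x_u^t-x_u^t,\qquad G=\nabla\Psi_u(\hat x_u^t)-\nabla\Psi_u(x_u^t),\qquad Q=D_u(x_u^t,\hat x_u^t).$$
Then $Q\le\langle G,d\rangle$. Write $d=d_0+d_1$, where $d_0$ is the orthogonal projection of $d$ onto $L_u^0=\{d'\in L_u:d'_N=0\}$. The map $d'\mapsto d'_N$ is injective on the orthogonal complement of $L_u^0$ in $L_u$. By (10), therefore,
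$$\|d_1\|\lesssim\|d_N\|\lesssim\sqrt{\varepsilon_tQ}.$$

The vector $d_0$ is supported on $S$, where the gradient is Lipschitz. Hence $\langle G,d_0\rangle\lesssim\|d\|^2\le\Delta_t$.

For small $s>0$, both points $x_u^\infty\pm sd_0$ lie in $\mathcal X_u$. Since $g_u\ge0$, this forces $\langle(Rx^\infty)_u,d_0\rangle=0$. The orthogonality relation for (6) now gives
$$\langle G,d_1\rangle=\langle(Rx^{t-1})_u,d_1\rangle=g_u(\hat x_u^t)-g_u(x_u^t)+\big\langle\big(R(x^{t-1}-x^\infty)\big)_u,d_1\big\rangle.$$
By (15), we conclude that $Q\le C\Delta_t+g(\hat x^t)+C\sqrt{\varepsilon_t\Phi_tQ}$. The last term is at most $Q/2+C\varepsilon_t\Phi_t$, and the claim follows. ∎

**Claim 4.** *There are numbers $U_t\ge0$ and $\theta\in(0,1)$ such that*
$$U_{t+1}\le\theta U_t+C\varepsilon_t^2,\qquad\Delta_t\lesssim U_t+\varepsilon_t^2.$$

*Proof.* Let $D_0$ be the divergence of $\Psi_0$. This function is $1/\eta$-strongly convex on $\mathcal Y$, where it equals $\Psi$. Together with (4), this shows that $D_0(w,y)$ is within constant factors of $\|w-y\|^2$ for $w\in\mathcal Y$ and $y\in\mathcal Y\cap\mathcal X'$. Define
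$$U_t=\min_{w\in\mathcal Y^*}D_0(w,\hat y^t)+\tfrac38D_0(\hat y^t,y^{t-1}),\qquad\zeta_t=D_0(\hat y^{t+1},y^t)+D_0(y^t,\hat y^t),$$
and let $w_t$ attain the minimum.

By (8), replacing every iterate by its projection changes the first factors of (13) and (14) by $O(\varepsilon_t)$. So Lemma 8 applies with $h=\Psi_0$, $K=\mathcal Y$, $z=w_t$, $\varepsilon=C\varepsilon_t$ and
$$(a,a^+,b,b^-)=(\hat y^t,\hat y^{t+1},y^t,y^{t-1}).$$
Here $(y^t)^\top Rw_t\ge0$, and the error term is $\lesssim\varepsilon_t(\sqrt{U_t}+\sqrt{\zeta_t})$. Young's inequality gives
$$U_{t+1}+\tfrac1{32}\zeta_t\le U_t+C\varepsilon_t\sqrt{U_t}+C\varepsilon_t^2. \tag{17}$$
In particular $\zeta_t\lesssim U_t+\varepsilon_t^2$. By (8), $\Delta_t\lesssim U_t+\zeta_t+\varepsilon_t^2$, which proves the second assertion.

Lemma 4 and (8) give $\mathrm{dist}(\hat y^{t+1},\mathcal Y^*)\lesssim\sqrt{\zeta_t}+\varepsilon_t$. Hence $U_{t+1}\lesssim\zeta_t+\varepsilon_t^2$. Inserting this in (17), we find a constant $c>0$ with
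$$(1+c)U_{t+1}\le U_t+C\varepsilon_t\sqrt{U_t}+C\varepsilon_t^2\le(1+c/2)U_t+C'\varepsilon_t^2.$$
This proves the first assertion. ∎

*Exponential decay.* By (15) and the monotonicity of $\Phi_t$,
$$\sum_{s\ge t}\varepsilon_s^2\lesssim\sum_{s\ge t}\varepsilon_s\Phi_s\le\tau_t\Phi_t.$$
Unrolling the recursion of Claim 4 gives $\sum_{s\ge t}U_s\lesssim U_t+\tau_t\Phi_t$, and hence the same bound for $\sum_{s\ge t}\Delta_s$. Substituting Claims 1 and 3 into Claim 2, we obtain a single constant $C$ such that
$$\Phi_{t+1}\le C(U_t+\tau_t\Phi_t+\rho^t),\qquad U_{t+1}\le\theta U_t+C\tau_t\Phi_t.$$
Let $\nu=(1-\theta)/(2C)$ and $Z_t=U_t+\nu\Phi_t$. Then
$$Z_{t+1}\le\tfrac{1+\theta}2U_t+C(1+\nu)\tau_t\Phi_t+\rho^t\le\tfrac{1+\theta}2Z_t+\rho^t,$$
where the last step holds for large $t$ because $\tau_t\to0$. Thus $\Phi_t$ decays exponentially. By (15), so does $m(\hat x^t)$.

*Separation.* Suppose that a vertex $\pi$ of $\mathcal X$ has $\pi_i>0$ for some $i\in N$, and that $\pi^\top Rx^\infty=0$. By (1), $(x^t)^\top R\pi\to0$. Summing Lemma 2 with $z=\pi$ then gives $D(\pi,\hat x^t)=o(t)$.

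On the other hand, $\hat x_i^t$ is exponentially small, so
$$D(\pi,\hat x^t)\gtrsim\mathrm{kl}(\pi_i,\hat x_i^t)\gtrsim t.$$
This contradiction proves Lemma 6. ∎

### B.7 Proof of Lemma 7

Choose $\gamma>0$ and a neighborhood $O$ of $\bar x$ such that $\pi^\top Rw\ge\gamma m(\pi)$ for all $w\in O$ and all vertices $\pi$ with $m(\pi)>0$. If $w$ also lies in $\mathcal Y^*$, the same inequality holds at the remaining vertices. Therefore
$$x^\top Rw\ge\gamma m(x)\qquad\text{for all }x\in\mathcal X,\ w\in\mathcal Y^*\cap O. \tag{18}$$
In particular $\mathcal Y^*\cap O\subseteq\mathcal X^*$.

For $t\ge T$ we have $\Theta^t(\bar x)<r$. Let $z_t\in\mathcal X^*$ attain $W_t$, and let $w_{t+1}=\Pi_{\mathcal Y^*}\hat x^{t+1}$. Since $\bar x$ is a candidate in both minimizations, both points lie within $2\sqrt{2\eta r}$ of $\bar x$. Choose $r$ so small that they lie in $O$.

Lemma 2 and (18), applied to $z_t$, give
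$$W_{t+1}\le W_t-\gamma m(x^t)-\tfrac1{16}\xi^t.$$
Since $w_{t+1}\in\mathcal X^*$, we can also use (12), Lemma 4 and (9) to get
$$W_{t+1}\le\Theta^{t+1}(w_{t+1})\lesssim\mathrm{dist}^2(\hat x^{t+1},\mathcal Y^*)+m(\hat x^{t+1})+\xi^t\lesssim m(x^t)+\xi^t.$$
Here we used $m^2\lesssim m$ on $\mathcal X$. The two displays give $W_{t+1}\le W_t-cW_{t+1}$, with $c>0$ independent of $x^0\in\mathcal X_\delta$. ∎

### B.8 Proof of Theorems 1 and 2

Fix $x^0\in\mathcal X_\delta$. By Lemma 6 its limit $\bar x$ is separated, so Lemma 7 supplies constants $r$ and $c$. By Lemma 5, $\Theta^T(\bar x)<r$ for some $T$. By Lemma 1, this inequality persists, with the same $\bar x$ and $T$, for all initial profiles near $x^0$.

Finitely many such neighborhoods cover the compact set $\mathcal X_\delta$. Take the largest $T$ and the smallest $c$ among them. Since $W_t$ is nonincreasing, every trajectory starting in $\mathcal X_\delta$ satisfies
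$$W_t\le(1+c)^{T-t}\,W_1\qquad\text{for all }t\ge1,$$
where $W_1=\min_{z\in\mathcal X^*}D(z,x^0)$. Lemma 2 gives $\xi^t\le16W_t$. Hence
$$\|x^t-x^\infty\|\le\|x^t-\hat x^t\|+\sum_{s\ge t}\|\hat x^{s+1}-\hat x^s\|\lesssim\sum_{s\ge t}\sqrt{\xi^s}\lesssim\sqrt{W_1}\,(1+c)^{-t/2}.$$
This proves Theorem 1.

For Theorem 2, note that $x^\infty$ is positive on $S$ by (11), while every equilibrium vanishes on $N$ by Lemma 3. This proves the first assertion. If $x_u$ is a best response to $x^\infty$, then $x=(x_u,x_{-u}^\infty)$ satisfies $x^\top Rx^\infty=0$. Since $x^\infty$ is separated, $m(x)=0$, which proves the second. ∎

### B.9 Proof of Theorem 3

Let $\alpha_1,\alpha_2$ be the weights of the first and second information sets of agent 1, and let $\alpha_3$ be the weight for agent 2. Direct computation gives
$$D_{\psi_1}=\alpha_1(p-\hat p)^2+\tfrac{\alpha_2}4\,p\,(a-\hat a)^2,\qquad D_{\psi_2}=\tfrac{\alpha_3}4(b-\hat b)^2.$$
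Since $|pa-\hat p\hat a|\le p|a-\hat a|+|p-\hat p|$, all sufficiently large weights give $1$-strong convexity.

*An invariant surface.* Consider an update from $(\hat p,\hat a,\hat b)$ against the profile $(p',a',b')$. Agent 1 minimizes $\eta_1pab'+D_{\psi_1}$, and agent 2 minimizes $-\eta_2p'a'b+D_{\psi_2}$. For agent 1 we minimize over $a$ first and then over $p$. Whenever the result is fully mixed, it is
$$a=\hat a-\frac{2\eta_1}{\alpha_2}b',\qquad p=\hat p+\kappa(a^2-\hat a^2),\qquad b=\hat b+\frac{2\eta_2}{\alpha_3}p'a',\qquad\text{where }\kappa=\frac{\alpha_2}{8\alpha_1}.$$
Thus the relation $p=\kappa a^2$ is preserved. On this surface, with $A=2\eta_1/\alpha_2$ and $B=2\eta_2\kappa/\alpha_3$, the updates become
$$a_t=\hat a_t-Ab_{t-1},\qquad b_t=\hat b_t+Ba_{t-1}^3,\qquad\hat a_{t+1}=\hat a_t-Ab_t,\qquad\hat b_{t+1}=\hat b_t+Ba_t^3. \tag{19}$$
Start (19) from $a_0=\hat a_1=r$ and $b_0=\hat b_1=0$. Each $a_t$ and each $\hat a_t$ is a polynomial in $r$ with linear coefficient one. We choose a small $r>0$ outside the countable set of their roots, so that $p=\kappa a^2$ never vanishes. Until the last step of the proof, constants are independent of $r$ and $t$.

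*The recursion gives the true iterates.* Let $z$ be the equilibrium with $p=b=0$. It satisfies $x^\top Rz=0$ for all $x\in\mathcal X$. Put $M(x)=a^2+|b|$. On the surface,
$$D(z,x)=\frac{\alpha_1\kappa^2}{\eta_1}a^4+\frac{\alpha_3}{4\eta_2}b^2,$$
which is within constant factors of $M(x)^2$.

Suppose that the iterates up to $\hat x^t$ are fully mixed and obey (19). Lemma 8 with $\varepsilon=0$ gives $\Theta^t(z)\le\Theta^1(z)\lesssim r^4$. So $\hat x^t$ and $x^{t-1}$ lie within $O(r^2)$ of $z$, and $M(\hat x^t)+M(x^{t-1})\lesssim r^2$. The next two points of (19) then also have $M\lesssim r^2$. For small $r$ they are fully mixed, and hence they are the next two iterates. By induction this holds for all $t$.

*The steps are short.* Let $M_t=M(\hat x^t)$. An update from $\hat x^t$ against a point $x'$ of the surface with $M(x')\le4M_t$ changes $a$ by $O(M_t)$. It changes $a^2$, $p$ and $b$ by $O(M_t^{3/2})$. For small $r$, it therefore changes $M$ by at most $M_t/2$.

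Consequently, $M(x^{t-1})\le4M_t$ implies
$$\tfrac12M_t\le M(x^t)\le\tfrac32M_t,\qquad M_{t+1}\ge\tfrac12M_t,\qquad M(x^t)\le3M_{t+1}.$$
The hypothesis holds at $t=1$, so these bounds hold for all $t$. The same estimates on the step give $D(x^t,\hat x^t)\lesssim M_t^3$.

Let $H_t=D(z,\hat x^t)$. The iterates are fully mixed, so (7) holds with equality and (16) applies. It gives $H_{t+1}\ge H_t(1-C\sqrt{H_t})$. For small $r$ we have $C\sqrt{H_t}\le\frac12$. Since $(1-s)^{-1/2}\le1+s$ on $[0,\frac12]$,
$$H_{t+1}^{-1/2}\le H_t^{-1/2}+C.$$

*The lower bounds.* Now fix $r$. The last inequality gives $H_t\gtrsim t^{-2}$, and hence
$$a_t^2+|b_t|=M(x^t)\gtrsim1/t.$$
It follows that $\mathrm{Gap}(x^t)=\kappa|a_t|^3+|b_t|\gtrsim t^{-3/2}$.

Suppose that $\mathrm{Gap}(x^t)=o(1/t)$. Then $b_t=o(1/t)$, so $|a_t|\gtrsim t^{-1/2}$ for large $t$. By (19),
$$a_{t+1}-a_t=-A(2b_t-b_{t-1})=o(1/t).$$
Thus $a_{t+1}/a_t\to1$, and $a_t$ eventually has constant sign. Again by (19),
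$$b_{t+1}-b_t=B(2a_t^3-a_{t-1}^3)=(B+o(1))\,a_t^3.$$
Summing from $t$ to $2t-1$ gives $|b_{2t}-b_t|\gtrsim t^{-1/2}$, which contradicts $b_t=o(1/t)$.

Finally, $\mathrm{Gap}(x)\lesssim\mathrm{dist}(x,\mathcal X^*)$, so both lower bounds carry over to the distance. ∎
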